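\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ad}{\operatorname{ad}}

\title{A Tight Barrier for Low-Soundness Algebraic Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sliding scale conjecture asks for constant-query PCPs with polynomial size, polynomial alphabet and polynomially small error. The record, dating from 1999, is error $2^{-(\log n)^{1-\varepsilon}}$ with $O(1/\varepsilon)$ queries. We show that this trade-off is inherent to \emph{algebraic} tests: those whose queries and checks are fixed rational functions, and whose list-decoding error vanishes as the field grows.

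Suppose such a test draws $e$ random field elements and reads $t$ answers of $a$ field elements each. If it is linear, the code it tests has dimension at most $(2eta)^{O(e^{t-1})}$, whatever the degrees involved. We construct tests of dimension $a^{\Omega_t(e^{t-1})}$, so the exponent $t-1$ is optimal for every $t\ge2$. For arbitrary polynomial checks the bound holds with exponent $2t-2$. Consequently, an algebraic test of polynomial size with short answers over a polynomially large field needs $\Omega(\log\log n)$ queries.
\end{abstract}

\tableofcontents

\section{Introduction}

Low-soundness agreement tests, which recover a global object from local views that are only slightly consistent, underlie the known polynomial-size PCPs of sub-constant error. The classical examples are the low degree tests \cite{RS97,AS03}. High dimensional expanders have recently supplied much sparser ones, and with them quasi-linear size PCPs of small constant error \cite{BMVY25}. Hopkins and Ray \cite{HR26} showed that chains of subspaces already give near-linear size, and named PCPs of strongly sub-constant soundness as the goal of this line of work.

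The end point of that goal is the \emph{sliding scale conjecture} \cite{BGLR93}: NP has constant-query PCPs of polynomial size with error $\delta$ and alphabet size $\mathrm{poly}(1/\delta)$, all the way down to $\delta=n^{-\Omega(1)}$. Dinur, Fischer, Kindler, Raz and Safra \cite{DFKRS11} reached $\delta=2^{-(\log n)^{1-\varepsilon}}$, and $O(1/\varepsilon)$ queries suffice for this \cite{DHK15}. These verifiers lower their error by enlarging the field. They stop short of the conjecture because they draw $(\log n)^{\Omega(\varepsilon)}$ random field elements, while a field of polynomial size leaves room for only $O(1)$.

It is natural to blame the geometry. Lines and planes could be replaced by flags of subspaces, by cosets in an algebraic group, or by curves on some cleverly chosen variety, and the tables need not be arranged by proof composition. In this work we show that no such replacement helps. The following definition allows all of them.

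\begin{definition}[Algebraic test]\label{def:test}
An \emph{algebraic test} with $t$ queries, answer length $a$, seed length $e\ge2$ and dimension $K$ consists of the following data, in variables $r=(r_1,\dots,r_e)$ and $w=(w_1,\dots,w_K)$.
\begin{enumerate}[(i)]
\item \textbf{Queries:} tuples $x_1(r),\dots,x_t(r)$ of rational functions over $\Q$.
\item \textbf{Check:} a finite system $\Phi(r,f_1,\dots,f_t)=0$ of polynomial equations, with coefficients in $\Q(r)$, in the answers $f_j=(f_{j,1},\dots,f_{j,a})$.
\item \textbf{Encoding:} honest answers $c_j\in\Q(x_j(r))[w]^a$ that satisfy the check identically. Writing $c=(c_1,\dots,c_t)$, the derivatives $\partial c/\partial w_1,\dots,\partial c/\partial w_K$ must be linearly independent over $\Q(w)$.
\end{enumerate}
The test is \emph{linear} if $\Phi$ is linear in the answers and $c$ is linear in the message $w$.
\end{definition}

The independence condition says that all $K$ message symbols are really encoded. There is no restriction on degrees or on computational complexity.

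The test can be run over $\F_p$ for every large prime $p$. A \emph{proof} consists of $t$ tables $f_1,\dots,f_t$ with entries in $\F_p^a$. The verifier draws one of the $p^e$ seeds $r\in\F_p^e$ and applies the check to the answers $f_j(x_j(r))$. Each $w\in\F_p^K$ gives an honest proof, which we call a \emph{codeword}.

\begin{definition}[Soundness]\label{def:sound}
The test is \emph{$(\delta,L)$-sound over $\F_p$} if every proof has a list of at most $L$ codewords such that
\[
\Pr_r\big[\text{the verifier accepts, and no listed codeword gives the same $t$ answers}\big]\le\delta .
\]
Seeds at which a denominator vanishes count toward this event. The test is \emph{sound} if it is $(o(1),\sqrt p)$-sound as $p\to\infty$.
\end{definition}

This is the usual list-decoding guarantee of an agreement test, except that the error may tend to zero arbitrarily slowly. The line-versus-point and plane-versus-point tests are sound linear tests with $t=2$.

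\subsection{Our Results}

\paragraph{The Lower Bound.} Our main result limits how much a sound test can encode.

\begin{theorem}[Linear tests]\label{thm:linear}
Every sound linear algebraic test satisfies
\[
K\le(2eta)^{12\,e^{t-1}}.
\]
\end{theorem}

PCP verifiers also multiply their answers. Allowing this costs at most a factor of two in the exponent.

\begin{theorem}[General tests]\label{thm:general}
Every sound algebraic test satisfies $K\le(2eta)^{12\,e^{2t-2}}$.
\end{theorem}

Here is the idea. That the $j$th answer depends only on the $j$th query is a system of first order differential equations in $r$. A test therefore defines a module over the ring of differential operators, whose dimension is at least $K$. For a set $T$ of queries, we ask how much freedom remains in the tables of $T$ once the other tables are fixed, and we induct on $|T|$.

There are two cases. The queries in $T$ may all determine some nonconstant function $u(r)$. Then any remaining freedom can be exercised separately for each value of $u$, and this yields a cheating proof. For instance, in the check $f_1(u,v)+f_2(v,z)+f_3(z,u)=0$, one can add any function of $u$ to $f_1$ and subtract it from $f_3$. The difficulty is to show that the freedom is algebraic, so that it survives reduction modulo $p$. In the other case the queries share no such function, and we show that the freedom is determined by boundedly many derivatives at one point. In either case, each added query raises the order of the derivatives needed to roughly the power $e$.

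\paragraph{A Matching Construction.} Theorem~\ref{thm:linear} is tight for each number of queries.

\begin{theorem}\label{thm:construction}
For every $t\ge2$ there are constants $c,C>0$ such that the following holds. For all $e\ge C$ and $a\ge e^C$ there is a linear algebraic test of dimension
\[
K\ge a^{c\,e^{t-1}}
\]
that is $(p^{-c},\sqrt p)$-sound over $\F_p$ for every prime $p\ge K^{C/e}$.
\end{theorem}

In this range, then, the largest dimension of a sound linear test satisfies $\log K=\Theta_t(e^{t-1}\log a)$. The construction is the recursion of \cite{DFKRS11,DHK15}, arranged so that each level costs one query and every table is decoded.

\paragraph{Applications.} For tests of polynomial size these theorems read as follows.

\begin{corollary}\label{cor:scale}
Consider sound algebraic tests with $K\to\infty$ and $a\le(\log K)^{O(1)}$, run over fields for which the number of seeds is $p^e\le K^{O(1)}$.
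\begin{enumerate}[(i)]
\item If $t\ge2$ is fixed, then $\log p\le(\log K)^{1-\frac1{2t-2}+o(1)}$. For linear tests, $\log p\le(\log K)^{1-\frac1{t-1}+o(1)}$.
\item For fixed $t\ge 2$, there are such linear tests with error $\exp\big(-\Omega\big((\log K)^{1-\frac1{t-1}}\big)\big)$.
\item If $p\ge K^{\Omega(1)}$, then $t=\Omega(\log\log K)$.
\end{enumerate}
\end{corollary}

In particular, a sound algebraic test of this size whose error is polynomial in $1/p$ needs $\Omega(1/\varepsilon)$ queries to reach error $2^{-(\log K)^{1-\varepsilon}}$. With constantly many queries it never reaches polynomially small error.

\paragraph{Scope.} These results do not decide the sliding scale conjecture. They leave three routes open. A test may rely on its particular field, or on combinatorial structure, so that it has no sound version over larger prime fields. Its error may be far below $1/\mathrm{poly}(p)$, as in parallel repetition or the Z-test \cite{DN23}. Or it may use auxiliary tables that cannot be decoded, since Definition~\ref{def:sound} concerns all $t$ answers. Extending the bound to this last case seems the most natural next step.

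\subsection{Further Related Works}

\paragraph{Limits on Low-Error Testing.} The closest statement we know is due to Dinur, Harsha and Kindler \cite{DHK15}, who show that their parameters are tight for their Reed--Muller and Hadamard building blocks. We assume neither particular building blocks nor composition. Feige and Kilian \cite{FK95} limit the derandomization of parallel repetition. Lower bounds for locally testable codes are known under other structural assumptions, such as density \cite{DK11} or affine invariance \cite{BG17}.

\paragraph{Other Approaches to Small Error.} Moshkovitz \cite{Mos14} reduces the sliding scale conjecture to a low degree test whose error is exponentially small in its randomness. She approaches such a test by repetition, which is the second route above. For recent progress on PCPs from high dimensional expanders, see \cite{DOV26} and its references.

\paragraph{Webs and Differential Equations.} A linear check is a functional equation of the kind studied in web geometry. There, the bounds of Bol and Chern limit the number of solutions for one-dimensional queries in general position \cite{PP15}. For a general linear differential system with finitely many independent formal solutions, Grigoriev \cite{Gri05} gives a bound doubly exponential in $e$. Our bound is exponential in $e^{t-1}$, and it starts from soundness over finite fields. The idea that a linear system which is small along a connecting family of subvarieties must be small overall comes from Nadel and Campana \cite{Nad91,Cam92}. Lemma~\ref{lem:generation} is a quantitative version, for operators, of Chow's connectivity argument \cite{Cho39}.

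\section{Preliminaries}

\paragraph{General Notations.} Until Section~\ref{sec:construction} we fix an algebraic test and work over $\C$. We write $[t]=\{1,\dots,t\}$, $\Omega=\C(r)$ and $\Omega_j=\C(x_j(r))\subseteq\Omega$. Spans and dimensions are over $\Omega$ unless stated otherwise.

\subsection{Derivations}

For a finitely generated extension $E/k$ in characteristic zero, $\Der(E/k)$ denotes the derivations of $E$ that kill $k$. It has dimension $\trdeg(E/k)$ over $E$, and it kills exactly the elements algebraic over $k$. Let
\[
F_j=\Der(\Omega/\Omega_j).
\]
These are the directions in which the seed can move without changing the $j$th query. For $T\subseteq[t]$, let $\g_T$ be the span of the spaces $F_j$, $j\in T$, and of their iterated brackets. We call $T$ \emph{spanning} if $\g_T=\Der(\Omega/\C)$. Subsets of non-spanning sets are non-spanning.

The next lemma is known (compare \cite{Cam92,Bon06}). A proof appears in Appendix~\ref{app}.

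\begin{lemma}\label{lem:integrals}
Let $E/\C$ be finitely generated, let $E_1,\dots,E_s$ be intermediate fields, and let $\g$ be the $E$-span of the spaces $\Der(E/E_j)$ and their iterated brackets. Then $\g=\Der(E/k)$, where $k$ is the field of elements killed by $\g$.
\end{lemma}

\begin{fact}\label{fact:coordinates}
If $T$ is not spanning, then $\g_T$ kills a nonconstant $u\in\Omega$. For every $T$ and $j\in T$, the space $\g_T$ has a basis of commuting derivations that contains a basis of $F_j$.
\end{fact}
\begin{proof}
Write $\g_T=\Der(\Omega/k)$ by Lemma~\ref{lem:integrals}. The first statement follows. The elements of $k$ are algebraic over $\Omega_j$. Extend a transcendence basis of $k$ to one of $k\Omega_j$ and then to one of $\Omega$, and take the partial derivatives in the added variables.
\end{proof}

Let $D$ be the ring of linear differential operators with coefficients in $\Omega$. Let $D_T^n\subseteq D$ be the span of products of at most $n$ elements of $\g_T$. Then $\dim D_T^n\le\binom{n+e}{e}$. If $T$ is spanning, $D_T^n$ consists of all operators of order at most $n$.

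\subsection{Test Modules}

A \emph{test module} is a left $D$-module $M$ generated by elements $f_{j,\alpha}$, for $j\in[t]$ and $\alpha\in[a]$, such that $F_j$ kills $f_{j,\alpha}$. Once a set $T$ is fixed, we write
\[
M_j^n=\sum_\alpha D_T^nf_{j,\alpha},\qquad M^n=\sum_{j\in[t]}M_j^n,\qquad Y^n=\sum_{j\notin T}M_j^n ,
\]
and $M_j^\infty,M^\infty,Y^\infty$ for the unions over $n$. Thus $Y^n$ records what is known from $n$ derivatives of the tables outside $T$. Note that $\dim M^n\le ta\binom{n+e}e$.

\begin{fact}\label{fact:stable}
For $j\in T$, the space $M_j^n$ is spanned by elements $Pf_{j,\alpha}$, where $P\in D_T^n$ commutes with a basis of $F_j$. These elements are killed by $F_j$. In particular $F_j$ maps $M_j^n$ into itself.
\end{fact}
\begin{proof}
Take for $P$ the monomials in the basis given by Fact~\ref{fact:coordinates}.
\end{proof}

Fix $w^0\in\C^K$ with coordinates algebraically independent over $\Q$. The \emph{tangent module} is the $D$-submodule of $\Omega^K$ generated by the gradients $f_{j,\alpha}=\nabla_wc_{j,\alpha}(r,w^0)$. It is a test module.

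\begin{fact}\label{fact:tangent}
The tangent module has dimension $K$.
\end{fact}
\begin{proof}
Otherwise some nonzero $\lambda\in\Omega^K$ is orthogonal to it. Choose $\lambda$ with minimal support and with one entry equal to $1$. Each derivative of $\lambda$ is also orthogonal to the module and has smaller support, so it vanishes. Hence $\lambda\in\C^K$ is a linear dependence among the $\partial c/\partial w_i$ at $w^0$. Since $w^0$ is generic, this contradicts Definition~\ref{def:test}.
\end{proof}

\subsection{The Plane-versus-Point Test}

The following theorem is used only for the construction.

\begin{theorem}[\cite{RS97,MR08}]\label{thm:ldt}
There is a constant $c_0>0$ such that the following holds for $n\ge2$, $d\ge1$, $p\ge(nd)^{1/c_0}$ and $\gamma\ge p^{-c_0}$. Let $f:\F_p^n\to\F_p$, and assign to each affine plane $S$ a polynomial $g_S$ on $S$ of degree at most $d$. Then there is a list of $O(1/\gamma)$ polynomials $Q$ on $\F_p^n$ of degree at most $d$ such that
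\[
\Pr_{S,\;z\in S}\big[g_S(z)=f(z),\text{ and }Q(z)\ne f(z)\text{ for every listed }Q\big]\le\gamma .
\]
\end{theorem}

We may take the list to depend on $f$ alone, at the price of list size $O(\gamma^{-2})$ and error $O(\gamma)$. To do so, list all polynomials of degree at most $d$ that agree with $f$ on at least a $\gamma^2$ fraction of points. After decreasing $c_0$, the Johnson bound limits their number. Any other polynomial accounts for probability less than $\gamma^2$.

\section{The Lower Bound}

\subsection{Cheating with Algebraic Functions}

An \emph{algebraic solution} is a tuple $g=(g_1,\dots,g_t)$ of germs of algebraic functions of $r$ such that $\Phi(r,g)=0$ and $F_j$ kills $g_j$ for every $j$. Let $V\subseteq\Omega^{ta}$ be the finite-dimensional $\C$-space spanned by the coefficients of $c$, viewed as a polynomial in $w$. Soundness enters the argument only through the next lemma.

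\begin{lemma}\label{lem:cheat}
If the test is sound, then every algebraic solution lies in $V$.
\end{lemma}
\begin{proof}
Suppose $g\notin V$ is an algebraic solution. Each $g_{j,\alpha}$ is algebraic over $\Omega_j$. So it satisfies a polynomial equation $\Pi_{j,\alpha}(x_j(r),g_{j,\alpha})=0$ whose leading coefficient is a nonzero function of $r$. Let $U\subseteq\C^e$ be the complement of a hypersurface, chosen so that these leading coefficients and all denominators of the test are nonzero on $U$. Let $X\subseteq U\times\C^{ta}$ be the Zariski closure of the graph of $g$. It is irreducible of dimension $e$, and the equations $\Phi$ and $\Pi_{j,\alpha}$ hold on it.

As tuples of functions on $X$, the tuple $g$ and a basis of $V$ are linearly independent. Some determinant of their values at finitely many points is therefore nonzero. Choose a finitely generated subring $R\subseteq\C$ over which all this is defined and in which that determinant is invertible. After inverting one more element of $R$, every reduction of $X$ is geometrically irreducible of dimension $e$ and satisfies the same equations. The ring $R$ maps to a number field, and hence to $\F_p$ for infinitely many primes $p$.

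For such $p$, the Lang--Weil estimate \cite{LW54} gives $|X(\F_p)|=(1+o(1))p^e$. Every codeword lies in the span of the reduced basis of $V$. By the determinant, it agrees with $g$ only on a proper subvariety of $X$ of bounded degree, which has $O(p^{e-1})$ points.

Now choose a random proof. For each query $x$, let $f_{j,\alpha}(x)$ be a uniformly random root of $\Pi_{j,\alpha}(x,\cdot)$ in $\F_p$, if there is one. Say that a point $(r,b)\in X(\F_p)$ is \emph{realized} if the answers on seed $r$ are $b$. This has probability at least $\eta=\prod_{j,\alpha}(\deg\Pi_{j,\alpha})^{-1}$, which does not depend on $p$. So some proof realizes $(\eta-o(1))p^e$ points. These points have distinct seeds, all of which are accepted. A list of $\sqrt p$ codewords explains only $O(p^{e-1/2})$ of them, so the test is not sound.
\end{proof}

Next we show that a non-spanning set of queries has no room to vary its answers. The variables $y$ below parametrize such a variation.

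\begin{lemma}\label{lem:free}
Let $T$ be non-spanning, and let $\Omega'$ be a finite extension of $\Omega(y_1,\dots,y_\rho)$. Suppose that each $Z\in\g_T$ extends to a derivation $\tilde Z$ of $\Omega'$, and that $Z\mapsto\tilde Z$ is $\Omega$-linear and preserves brackets. Suppose further that:
\begin{enumerate}[(a)]
\item for each $j\in T$, some transcendence basis $\beta_j$ of $\Omega'/\Omega$ is killed by $\tilde F_j$;
\item some $g\in(\Omega')^{ta}$, not algebraic over $\Omega$, satisfies $\Phi(r,g)=0$, has $\tilde F_jg_j=0$ for $j\in T$, and has $g_j\in\Omega_j^a$ for $j\notin T$.
\end{enumerate}
Then the test is not sound.
\end{lemma}
\begin{proof}
By (a) and a comparison of dimensions, $\Omega'\tilde F_j=\Der(\Omega'/\Omega_j(\beta_j))$. These spaces and their brackets span $\Omega'\tilde\g_T$. By Lemma~\ref{lem:integrals}, $\Omega'\tilde\g_T=\Der(\Omega'/k)$ for a subfield $k$. No nonzero element of $\Omega'\tilde\g_T$ kills $\Omega$, so $\Omega'$ is algebraic over $\Omega k$. Thus $k$ contains a transcendence basis $z=(z_1,\dots,z_\rho)$ of $\Omega'/\Omega$.

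In the coordinates $(r,z)$, the derivation $\tilde Z$ is simply $Z$ acting on $r$. Take an analytic branch of $g(r,z)$ near a general point $(r^0,z^0)$. Since $g$ depends on $z$, there is $v\in\C^\rho$ for which the directional derivative $\psi(r)=\partial_vg(r,z^0)$ is nonzero. Let $u$ be as in Fact~\ref{fact:coordinates}. For each $i\ge0$ and all small $\epsilon$, the tuple
\[
g\big(r,\;z^0+\epsilon\,u(r)^iv\big)
\]
is an algebraic solution, because $F_j$ kills $u$ for $j\in T$. If the test were sound, these tuples would lie in $V$ by Lemma~\ref{lem:cheat}. So would their derivatives $u^i\psi$ at $\epsilon=0$. But these are linearly independent over $\C$, and $V$ has finite dimension.
\end{proof}

\subsection{Bounded Generation of Differential Operators}

A \emph{$T$-word} is an operator $X_1^{k_1}\cdots X_\ell^{k_\ell}$ in which each $X_i$ lies in $F_j$ for some $j\in T$. Its \emph{length} is $\ell$ and its \emph{degree} is $\sum k_i$. The point of the next lemma is that the length does not grow with $k$.

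\begin{lemma}\label{lem:generation}
Every element of $D_T^k$ is a linear combination of $T$-words of length at most $e^2$ and degree at most $e^2k$.
\end{lemma}
\begin{proof}
Consider the span of the brackets $[X_1,[X_2,\dots,[X_\ell,X_0]]]$ with at most a given number $\ell$ of bracket operations, where the $X_i$ lie in $\bigcup_{j\in T}F_j$. It grows strictly with $\ell$ until it equals $\g_T$. So $\g_T$ has a basis $Z_1,\dots,Z_h$, with $h\le e$, of the form
\[
Z_i=[X_{i,1},\dots,[X_{i,\ell_i},X_{i,0}]],\qquad \ell_i\le i-1 .
\]
Introduce formal variables $s_{i,l}$, and put $G_i=\exp(s_{i,1}X_{i,1})\cdots\exp(s_{i,\ell_i}X_{i,\ell_i})$ and
\[
W_i=G_iX_{i,0}G_i^{-1}=\exp(s_{i,1}\ad X_{i,1})\cdots\exp(s_{i,\ell_i}\ad X_{i,\ell_i})\,X_{i,0}.
\]
This is a power series with coefficients in $\g_T$, in which the coefficient of $\prod_ls_{i,l}$ is $Z_i$. Consider the determinant of $W_1,\dots,W_h$ in the basis $Z_1,\dots,Z_h$. Different $W_i$ involve disjoint variables, so the coefficient of $\prod_{i,l}s_{i,l}$ in this determinant is $1$.

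Substitute $s_{i,l}=\lambda_{i,l}s$ for general constants $\lambda_{i,l}$. The determinant then vanishes at $s=0$ to order at most $\sigma=\sum\ell_i\le e^2-1$. By Cramer's rule, each $Z_i$ is a combination of $W_1,\dots,W_h$ with coefficients in $s^{-\sigma}\Omega[[s]]$. Reordering derivations, or moving functions past them, changes a product only by terms of lower order. Hence
\[
Z_{i_1}\cdots Z_{i_k}\equiv\sum_{k_1+\dots+k_h=k}b_{k_1,\dots,k_h}(s)\prod_{i=1}^hG_iX_{i,0}^{k_i}G_i^{-1}\pmod{D_T^{k-1}((s))},
\]
with all coefficients $b$ in $s^{-\sigma k}\Omega[[s]]$. Compare the coefficients of $s^0$. On the right we obtain a combination of words of length at most $\sum(2\ell_i+1)\le e^2$ and degree at most $k+\sigma k\le e^2k$. Induction on $k$ finishes the proof.
\end{proof}

\subsection{Adding One Query}

We now define the property that is carried through the induction.

\begin{definition}[Tame sets]
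Let $M$ be a test module. A non-spanning set $T$ is \emph{$\mu$-tame} if $M^0\subseteq Y^\mu$. A spanning set $T$ is \emph{$\mu$-tame} if
\[
\dim M/Y^\infty\le\mu\qquad\text{and}\qquad M^k\cap Y^\infty\subseteq Y^{k+\mu}\ \text{ for all }k\ge 0 .
\]
\end{definition}

The empty set is $0$-tame, and tameness persists when $\mu$ increases. If $[t]$ is $\mu$-tame then $\dim M\le\mu$. Define
\[
n(\mu)=(t+e^2+1)\mu+1,\qquad\varphi(\mu)=3e^2ta\binom{n(\mu)+e}{e}.
\]

\begin{proposition}\label{prop:step}
Let $T\neq\emptyset$, and suppose that $T\setminus\{j\}$ is $\mu$-tame for every $j\in T$. Let $n=n(\mu)$. Then there is $\nu\le\varphi(\mu)$ such that:
\begin{enumerate}[(i)]
\item $M^{n+1}\subseteq M^n+Y^\nu$;
\item $(M^n+Y^\nu)\cap Y^{\nu+1}=Y^\nu$;
\item if $T$ is not spanning, then $M^n\subseteq M_j^n+Y^\nu$ for every $j\in T$.
\end{enumerate}
\end{proposition}
\begin{proof}
All filtrations are those of $T$. For each $j\in T$ we have
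\begin{equation}\label{eq:hyp}
\dim M^\infty/(M_j^\infty+Y^\infty)\le\mu,\qquad M^k\cap(M_j^\infty+Y^\infty)\subseteq M_j^{k+\mu}+Y^{k+\mu}\quad\text{for all }k .
\end{equation}
If $T\setminus\{j\}$ is spanning, this is the definition of tameness. Otherwise tameness and $\g_{T\setminus\{j\}}\subseteq\g_T$ give $M^0\subseteq M_j^\mu+Y^\mu$, and so the stronger statement
\begin{equation}\label{eq:strong}
M^k\subseteq M_j^{k+\mu}+Y^{k+\mu}\quad\text{for all }k.
\end{equation}

\emph{The part common to all queries in $T$.} Let $B=\bigcap_{j\in T}(M_j^\infty+Y^\infty)$ and $B^k=B\cap M^k$. The space $B$ is stable under $\g_T$, contains $Y^\infty$, and has codimension at most $t\mu$ in $M^\infty$.

Let $j\in T$, $X\in F_j$ and $b\in B^k$. By \eqref{eq:hyp} we can write $b=b'+y$ with $b'\in M_j^{k+\mu}$ and $y\in Y^{k+\mu}$. Then $b'\in B$. By Fact~\ref{fact:stable}, every $X^ib'$ stays in $M_j^{k+\mu}\cap B$. Therefore
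\[
X^iB^k\subseteq B^{k+\mu}+Y^{k+\mu+i}\qquad\text{for all }i .
\]
Applying this to each factor of the words in Lemma~\ref{lem:generation} gives
\begin{equation}\label{eq:B}
D_T^iB^k\subseteq B^{k+e^2\mu}+Y^{k+e^2\mu+e^2i}.
\end{equation}

\emph{The rest of the module.} The images of $M^0\subseteq M^1\subseteq\cdots$ in $M^\infty/B$ can grow at most $t\mu$ times. So for some $k\le t\mu$ we have $M^{k+1}\subseteq M^k+B^{k+1}$. By induction, $M^i\subseteq M^k+D_T^iB^{k+1}$ for all $i$. Put $m=(t+e^2)\mu+1=n-\mu$. Then \eqref{eq:B} yields
\begin{equation}\label{eq:M}
M^i\subseteq M^m+Y^{m+e^2i}\qquad\text{for all }i .
\end{equation}

\emph{The choice of $\nu$.} Let $\nu_0=m+e^2(n+1)$. For every $\nu\ge\nu_0$, item (i) follows from \eqref{eq:M}, and item (iii) follows from \eqref{eq:M} and \eqref{eq:strong}. The spaces $M^n\cap Y^\nu$ increase with $\nu$. So some $\nu$ between $\nu_0$ and $\nu_0+\dim M^n\le\varphi(\mu)$ has $M^n\cap Y^{\nu+1}=M^n\cap Y^\nu$. This gives (ii).
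\end{proof}

\paragraph{The remaining freedom.} In the setting of Proposition~\ref{prop:step}, let
\[
N=(M^n+Y^\nu)/Y^\nu .
\]
Then $\dim N\le\varphi(\mu)$, and by (ii) we may identify $N$ with $(M^n+Y^{\nu+1})/Y^{\nu+1}$. Each $Z\in\g_T$ maps $Y^\nu$ into $Y^{\nu+1}$. By (i), it maps $M^n+Y^\nu$ into $M^n+Y^{\nu+1}$. So $Z[v]=[Zv]$ is a well-defined action on $N$. It is $\Omega$-linear in $Z$ and obeys the Leibniz rule. For $v\in M^n$ we have $Z'v\in M^n+Y^\nu$, so $Z(Z'[v])=[ZZ'v]$. Hence the action also preserves brackets.

\begin{lemma}[Spanning sets]\label{lem:spanning}
In the setting of Proposition~\ref{prop:step}, suppose that $T$ is spanning and that $M$ is presented by relations of order at most $\max(\mu,1)$ among the $f_{j,\alpha}$. Then $T$ is $\varphi(\mu)$-tame.
\end{lemma}
\begin{proof}
The action above makes $N$ a $D$-module, in which $P[f_{j,\alpha}]=[Pf_{j,\alpha}]$ for all $P$ of order at most $n$. In particular, the classes $[f_{j,\alpha}]$ satisfy the defining relations of $M$. We obtain a $D$-linear map $M\to N$ that sends each $v\in M^n$ to $[v]$. It kills the generators outside $T$, and hence all of $Y^\infty$. Thus $M^n\cap Y^\infty\subseteq Y^\nu$.

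Iterating (i) gives $M^k\subseteq M^n+Y^{\nu+k}$ for all $k$. Therefore $\dim M/Y^\infty\le\dim N$ and $M^k\cap Y^\infty\subseteq Y^{\nu+k}$.
\end{proof}

Let $\mu_0=0$ and $\mu_{s+1}=\varphi(\mu_s)$, and put $\Lambda=(2eta)^3$. Then $\mu_1\le\Lambda$, and $\varphi(\mu)\le\Lambda(\Lambda\mu)^e$ for $\mu\ge1$. Since $e\ge2$, the quantity $3+\log_\Lambda\mu_s$ grows by a factor of at most $e$ at each step. So for $s\ge1$,
\begin{equation}\label{eq:mu}
\mu_s\le(2eta)^{12\,e^{s-1}} .
\end{equation}

\subsection{Linear Tests}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $M$ be the $D$-module with generators $f_{j,\alpha}$ and relations $F_jf_{j,\alpha}=0$ and $\Phi(r,f)=0$. These relations have order at most one. They hold in the tangent module, so $\dim M\ge K$ by Fact~\ref{fact:tangent}. We show by induction that every $T$ is $\mu_{|T|}$-tame. The case $T=[t]$ and \eqref{eq:mu} then give the theorem.

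Let $T\ne\emptyset$, and apply Proposition~\ref{prop:step} with $\mu=\mu_{|T|-1}$. If $T$ is spanning, Lemma~\ref{lem:spanning} applies. Suppose $T$ is not spanning. It suffices to show that every class $[f_{j,\alpha}]\in N$ is zero.

Assume not. Let $\Omega'$ be the fraction field of the symmetric algebra of $N$ over $\Omega$. Extend each $Z\in\g_T$ to the derivation of $\Omega'$ given by its action on $N$. For $j\in T$, Proposition~\ref{prop:step}(iii) and Fact~\ref{fact:stable} provide a basis of $N$ killed by $F_j$. This is condition (a) of Lemma~\ref{lem:free}. The elements $g_{j,\alpha}=[f_{j,\alpha}]$ satisfy the linear check, vanish for $j\notin T$, and are killed by $\tilde F_j$ for $j\in T$. One of them is transcendental over $\Omega$. This is condition (b), so the test is not sound, a contradiction.
\end{proof}

\subsection{General Tests}

For nonlinear checks, a solution of the linearized equations need not come from an actual solution. We therefore treat non-spanning sets inside the tangent module, where every direction comes from varying the message.

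\begin{lemma}\label{lem:nonlinear}
If the test is sound, then every non-spanning set $T$ is $\mu_{|T|}$-tame in the tangent module.
\end{lemma}
\begin{proof}
We induct on $|T|$. Apply Proposition~\ref{prop:step} with $\mu=\mu_{|T|-1}$, and suppose that $M^0\not\subseteq Y^\nu$.

Call a function $Pc_{j,\alpha}(r,w)$ with $P\in D_T^k$ a \emph{$k$-jet}, and call it \emph{outer} if $j\notin T$. The $w$-gradients at $w^0$ of the $k$-jets span $M^k$, and those of the outer $k$-jets span $Y^k$. The spaces $D_T^k$ are defined over $\Q$ and $w^0$ is generic. So for general $r^0$, each of these families of gradients has constant rank near $(r^0,w^0)$. We work near that point.

Choose outer jets $\eta\subseteq\eta^+$ whose gradients are bases of $Y^\nu$ and $Y^{\nu+1}$. Choose $n$-jets $\theta=(\theta_1,\dots,\theta_\rho)$ whose gradients give a basis of $N$. By assumption we may take $\theta_1$ to be one of the $c_{j,\alpha}$. By Proposition~\ref{prop:step}(ii), the gradients of $(\eta^+,\theta)$ are independent. The implicit function theorem therefore gives an algebraic germ $w(r,y)$, with values near $w^0$, such that
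\[
\eta^+(r,w(r,y))=\eta^+(r,w^0),\qquad\theta(r,w(r,y))=y .
\]
For a function $h(r,w)$, write $\bar h(r,y)=h(r,w(r,y))$. By the constant rank theorem, every outer $(\nu+1)$-jet $h$ is a function of $(r,\eta^+)$. Hence $\bar h=h(r,w^0)$ for such $h$.

Let $\Omega'$ be generated over $\Omega(y)$ by the coordinates of $w(r,y)$. For $Z\in\g_T$, define
\[
\tilde Z=Z+\sum_{i=1}^\rho\overline{Z\theta_i}\;\frac{\partial}{\partial y_i}.
\]
We claim that
\begin{equation}\label{eq:bar}
\tilde Z\bar h=\overline{Zh}\qquad\text{for every $(n+1)$-jet }h .
\end{equation}
By Proposition~\ref{prop:step}(i), such an $h$ is a function of $(r,\eta,\theta)$. By the chain rule, it suffices to check the identity on $r$, $\eta$ and $\theta$. For $r$ and $\theta$ it is the definition of $\tilde Z$. For $\eta$, both sides equal $(Z\eta)(r,w^0)$, since $Z\eta$ consists of outer $(\nu+1)$-jets.

By \eqref{eq:bar}, $[\tilde Z,\tilde Z']y_i=\overline{[Z,Z']\theta_i}$, so $Z\mapsto\tilde Z$ preserves brackets. For $j\in T$, Proposition~\ref{prop:step}(iii) and Fact~\ref{fact:stable} give $\rho$ many $n$-jets of $c_j$ that are killed by $F_j$ and whose gradients form a basis of $N$. Their images under $h\mapsto\bar h$ have invertible Jacobian in $y$, and they are killed by $\tilde F_j$ because of \eqref{eq:bar}. This is condition (a) of Lemma~\ref{lem:free}.

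Finally, let $g=\bar c$. It satisfies the check because $c$ does so for every message. For $j\in T$ we have $\tilde F_jg_j=0$ by \eqref{eq:bar}, and for $j\notin T$ we have $g_j=c_j(r,w^0)$. One coordinate of $g$ is $y_1$. So condition (b) holds too, which contradicts soundness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $[t]$ is not spanning, Lemma~\ref{lem:nonlinear} gives $K=0$. Otherwise every non-spanning set is $\mu_{t-1}$-tame in the tangent module. This is witnessed by finitely many relations of order at most $\mu_{t-1}$ among the generators. Let $M$ be the module presented by these relations together with $F_jf_{j,\alpha}=0$. It maps onto the tangent module, and every non-spanning set is $\mu_{t-1}$-tame in $M$. By Lemma~\ref{lem:spanning} and induction, every $T$ is $\mu_{t-1+|T|}$-tame in $M$. Hence $K\le\dim M\le\mu_{2t-1}$, and \eqref{eq:mu} completes the proof.
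\end{proof}

\section{The Matching Construction}\label{sec:construction}

We now prove Theorem~\ref{thm:construction}. As in \cite{DFKRS11}, each level restricts a polynomial to a small subspace and re-encodes the restriction with more variables and lower degree. We homogenize each variable separately. This makes the plane test enforce individual degrees exactly, and the re-encoding is then a bijection.

\subsection{The Test}

\paragraph{Parameters.} Let $\tau=t+1$, $m=\lfloor e/(7t^2)\rfloor$, $n=\tau m$ and $b=\lfloor(\log_2a)/(2\tau)\rfloor$. For $C$ large we have $m,b\ge2$, $n\le2^m$ and $n\le2^b$. Put
\[
b_{t-1}=b,\qquad b_i=m(b_{i+1}-1)\ \ (1\le i<t-1),\qquad h_i=2^{b_i}-1 .
\]
For $i<t$, let $\mathcal P_i$ be the space of polynomials in $n$ variables of individual degree at most $h_i$. Let $\mathcal P_t$ be the space of forms of degree $nh_{t-1}$ in $\tau$ variables. For $P\in\mathcal P_i$ with $i<t$, define
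\[
\hat P(x,y)=(y_1\cdots y_n)^{h_i}\,P(x_1/y_1,\dots,x_n/y_n),
\]
a form of degree $nh_i$ in $2n$ variables.

For $i<t-1$, let $\Gamma_i:\F^\tau\to\F^n$ send $u$ to the tuple of powers $u_\alpha^{(h_{i+1}+1)^l}$, for $\alpha\in[\tau]$ and $0\le l<m$. Composition with $\Gamma_i$ is a bijection from $\mathcal P_{i+1}$ onto the polynomials in $\tau$ variables of individual degree less than $2^{b_i+m}$. Note that $2^{b_i+m}>nh_i$. Let $\Gamma_{t-1}$ be the identity of $\F^\tau$.

\paragraph{The seed.} For each $i<t$, the verifier draws vectors $v_i=(v_{i,1},v_{i,2},v_{i,3})$ in $\F^{2n}$ and a point $u_i\in\F^\tau$. This takes $(t-1)(6n+\tau)\le e$ field elements. Write $\mathbf 1_k$ for the $k$th unit vector of $\F^\tau$. Level $i$ has marked points $o_{i,1},\dots,o_{i,i-1}\in\F^n$, given by
\[
o_{i,k}=\Gamma_{i-1}(\mathbf 1_{3+k})\quad(k<i-1),\qquad o_{i,i-1}=\Gamma_{i-1}(u_{i-1}).
\]
Let $\lambda_i:\F^\tau\to\F^{2n}$ be the linear map whose first three columns are $v_{i,1},v_{i,2},v_{i,3}$, whose $(3+k)$th column is $(o_{i,k},1,\dots,1)$ for $k<i$, and whose other columns are zero. Writing $\lambda_i(u_i)=(x,y)$, put
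\[
z_i=(x_1/y_1,\dots,x_n/y_n),\qquad\pi_i=(y_1\cdots y_n)^{h_i}.
\]
The \emph{history} $H_i=(v_1,u_1,\dots,u_{i-1},v_i)$ determines $\lambda_i$ but does not include $u_i$. The history $H_0$ is empty.

\paragraph{Encoding and queries.} The message is a polynomial $P_1\in\mathcal P_1$. Define $P_{i+1}\in\mathcal P_{i+1}$ by
\[
P_{i+1}\circ\Gamma_i=\hat P_i\circ\lambda_i .
\]
Then $P_{i+1}$ depends linearly on $P_1$ and polynomially on $H_i$. For $i<t$, the $i$th query is $(H_{i-1},z_i)$, with honest answer $P_i(z_i)$. The last query is $H_{t-1}$, with honest answer $P_t$. It has at most $(n2^b)^\tau\le a$ coefficients. Answers are padded to length $a$ with zeros, which the verifier checks.

\paragraph{The check.} Given answers $f_1,\dots,f_{t-1}\in\F$ and $f_t\in\mathcal P_t$, the verifier makes one check for each $i<t$:
\[
f_t(\mathbf 1_{3+i})=\pi_if_i\quad(i<t-1),\qquad f_t(u_{t-1})=\pi_{t-1}f_{t-1}.
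\]
Say that answers $i,\dots,t$ \emph{follow} $P\in\mathcal P_i$ if they are the answers obtained by running the honest recursion from $P_i=P$. The marked points carry values down the recursion. So if answers $i+1,\dots,t$ follow $P'$, then the $i$th check reads
\begin{equation}\label{eq:check}
P'(\Gamma_i(u_i))=\pi_if_i .
\end{equation}
Honest answers satisfy this, since both sides equal $\hat P_i(\lambda_i(u_i))$. We have thus defined a linear algebraic test. Its dimension is $K=2^{nb_1}$. Since $b_1\ge b(m/2)^{t-2}$, this is at least $a^{c\,e^{t-1}}$.

\subsection{Soundness}

Let $d=2^{O_t(b_1)}$ bound the degrees of all $\hat P$ and $P'\circ\Gamma_i$, for $P\in\mathcal P_i$ and $P'\in\mathcal P_{i+1}$. Then $nd\le K^{O_t(1/e)}$. So for $C$ large, the hypothesis $p\ge K^{C/e}$ makes $nd$ an arbitrarily small power of $p$. Let $\delta=p^{-c'}$ for a small constant $c'=c'(t)$. Let $\mathcal A_i$ be the event that $z_i,\dots,z_{t-1}$ are defined and checks $i,\dots,t-1$ pass.

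\begin{claim}\label{claim:list}
Fix a proof. For each $i\in[t]$ and each value of $H_{i-1}$, there is a list $\mathcal L(H_{i-1})\subseteq\mathcal P_i$ of size at most $L_i=\delta^{-O_t(1)}$ such that
\[
\Pr\big[\mathcal A_i\text{ holds, and answers }i,\dots,t\text{ follow no member of }\mathcal L(H_{i-1})\ \big|\ H_{i-1}\big]\le(t-i)\delta .
\]
\end{claim}
\begin{proof}
We use downward induction on $i$. For $i=t$, the list consists of the last answer.

Let $i<t$ and fix $H_{i-1}$. The $i$th table becomes a function $f:\F_p^n\to\F_p$. Define $\hat f$ by the same formula as $\hat P$, with value $0$ where some $y_k=0$. Apply Theorem~\ref{thm:ldt} to $\hat f$, with $\gamma$ a small constant times $\delta/L_{i+1}$. This gives a list $\mathcal Q$ of $L_i=O(\gamma^{-2})$ polynomials that depends only on $f$. Set
\[
\mathcal L(H_{i-1})=\{P\in\mathcal P_i:\hat P\in\mathcal Q\}.
\]

By induction, outside an event of probability $(t-i-1)\delta$, the event $\mathcal A_i$ implies that answers $i+1,\dots,t$ follow some $P'\in\mathcal L(H_i)$. Then $G=P'\circ\Gamma_i$ satisfies $G(u_i)=\hat f(\lambda_i(u_i))$ by \eqref{eq:check}. Fix $u_{i-1}$, which does not affect $\mathcal Q$, and fix the position of $P'$ in its list. Now $G$ is a function of $v_i$, and so is independent of $u_i$. We exclude three events.
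\begin{enumerate}
\item \emph{$G(u_i)=\hat f(\lambda_i(u_i))$, but no $Q\in\mathcal Q$ agrees with $\hat f$ at this point.} Condition on all but the first two coordinates of $u_i$, with the third nonzero. Letting the first two vary traces out a plane with independent uniform base point and directions. The point $\lambda_i(u_i)$ is uniform in this plane, and $G$ restricts to a polynomial on it that is independent of the point. By Theorem~\ref{thm:ldt} and averaging, the event has probability $O(\gamma+1/p)$.
\item \emph{Some $Q\in\mathcal Q$ has $Q\circ\lambda_i\ne G$, but the two agree at $u_i$.} By the Schwartz--Zippel lemma, this has probability at most $L_id/p$.
\item \emph{Some $Q\in\mathcal Q$ that is not of the form $\hat P$ agrees with $\hat f$ at $\lambda_i(u_i)$.} Decompose $Q=\sum_\kappa Q_\kappa$ according to the degrees $\kappa\in\mathbb N^n$ in the pairs $(x_k,y_k)$. Some $Q_\kappa$ with $\kappa\ne(h_i,\dots,h_i)$ is nonzero, and it vanishes on at most a $d/p$ fraction of points. At any other point, scale each pair $(x_k,y_k)$ by a random $s_k\in\F_p^*$. The difference $Q-\hat f$ becomes a nonzero polynomial in $s$ of degree at most $d$. So the event has probability $O(L_i(d+n)/p)$.
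\end{enumerate}
Summed over the $L_{i+1}$ positions, these probabilities total at most $\delta$ when $c'$ is small and $C$ is large. Outside these events, $G=\hat P\circ\lambda_i$ and $f(z_i)=P(z_i)$ for some $P\in\mathcal L(H_{i-1})$. This says that answers $i,\dots,t$ follow $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Apply Claim~\ref{claim:list} with $i=1$. The list consists of $L_1\le\sqrt p$ messages. The error is at most $t\delta+O(tn/p)\le p^{-c}$, where the second term accounts for undefined queries.
\end{proof}

\section{Applications}

\subsection{The Sliding Scale Regime}

\begin{proof}[Proof of Corollary~\ref{cor:scale}]
We have $e\log p=O(\log K)$. So for $t\le\log K$ we get $\log(2eta)=O(\log\log K)$. Theorem~\ref{thm:linear} then gives $e^{t-1}=\Omega(\log K/\log\log K)$ for linear tests, and Theorem~\ref{thm:general} gives the same bound on $e^{2t-2}$ in general. Since $\log p=O(\log K/e)$, item (i) follows. In item (iii) we have $e=O(1)$, and the same bound forces $t=\Omega(\log\log K)$.

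For item (ii), use Theorem~\ref{thm:construction} with $a=\lceil e^C\rceil$ and with the least prime $p\ge K^{C/e}$. Then $p^e\le K^{O(1)}$ and $e=O((\log K)^{1/(t-1)})$, and the error $p^{-c}$ is as claimed.
\end{proof}

This applies to PCP verifiers for arithmetic circuit satisfiability. Suppose such a verifier is an algebraic test on each instance, and is sound in the sense of Definition~\ref{def:sound}. Run it on a circuit with $K$ inputs that accepts all of them. Its honest proofs form an encoding of dimension $K$. So if it has polynomial size and short answers over a field of size $K^{\Omega(1)}$, it makes $\Omega(\log\log K)$ queries.

\subsection{Tests on the Flags Complex}

A flag in $\F_p^d$ is described by at most $d^2$ field elements. Consider a linear algebraic test on the projected flags complex of \cite{HR26} whose seed describes $O(1)$ flags, so that $e=O(d^2)$. The complex has $n=p^{\Theta(d^2)}$ vertices. Suppose the test is sound, makes a fixed number $t\ge2$ of queries with answers of polylogarithmic length, and encodes $n^{\Omega(1)}$ symbols. By Corollary~\ref{cor:scale},
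\[
\log p\le(\log n)^{1-\frac1{t-1}+o(1)},
\]
whichever faces are queried and whichever local codes are placed on them. For $t=2$, Theorem~\ref{thm:linear} even gives $p\le(\log n)^{O(1)}$. So no such test on this complex reaches polynomially small error through the size of its field alone.

\begin{thebibliography}{DFKRS11}\small

\bibitem[AS03]{AS03} S.~Arora and M.~Sudan. Improved low-degree testing and its applications. \emph{Combinatorica} 23, 2003.

\bibitem[BG17]{BG17} A.~Bhattacharyya and S.~Gopi. Lower bounds for constant query affine-invariant LCCs and LTCs. \emph{ACM Trans. Comput. Theory}, 2017. arXiv:1511.07558.

\bibitem[BGLR93]{BGLR93} M.~Bellare, S.~Goldwasser, C.~Lund and A.~Russell. Efficient probabilistically checkable proofs and applications to approximation. \emph{STOC}, 1993.

\bibitem[BMVY25]{BMVY25} M.~Bafna, D.~Minzer, N.~Vyas and Z.~Yun. Quasi-linear size PCPs with small soundness from HDX. \emph{STOC}, 2025.

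\bibitem[Bon06]{Bon06} P.~Bonnet. Minimal invariant varieties and first integrals for algebraic foliations. arXiv:math/0602274, 2006.

\bibitem[Cam92]{Cam92} F.~Campana. Connexit\'e rationnelle des vari\'et\'es de Fano. \emph{Ann. Sci. \'Ecole Norm. Sup.} 25, 1992.

\bibitem[Cho39]{Cho39} W.-L.~Chow. \"Uber Systeme von linearen partiellen Differentialgleichungen erster Ordnung. \emph{Math. Ann.} 117, 1939.

\bibitem[DFKRS11]{DFKRS11} I.~Dinur, E.~Fischer, G.~Kindler, R.~Raz and S.~Safra. PCP characterizations of NP: toward a polynomially-small error-probability. \emph{Comput. Complexity} 20, 2011. Preliminary version in \emph{STOC}, 1999.

\bibitem[DHK15]{DHK15} I.~Dinur, P.~Harsha and G.~Kindler. Polynomially low error PCPs with polyloglog $n$ queries via modular composition. \emph{STOC}, 2015. arXiv:1505.06362.

\bibitem[DK11]{DK11} I.~Dinur and T.~Kaufman. Dense locally testable codes cannot have constant rate and distance. \emph{RANDOM}, 2011. arXiv:1012.2738.

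\bibitem[DN23]{DN23} I.~Dinur and I.~Livni Navon. Exponentially small soundness for the direct product Z-test. \emph{Theory of Computing} 19, 2023.

\bibitem[DOV26]{DOV26} Y.~Dikstein, I.~Oppenheim and I.~Valentiner-Branth. Polynomial swap coboundary expansion with applications to LTCs and PCPs. arXiv:2611.16295, 2026.

\bibitem[FK95]{FK95} U.~Feige and J.~Kilian. Impossibility results for recycling random bits in two-prover proof systems. \emph{STOC}, 1995.

\bibitem[Gri05]{Gri05} D.~Grigoriev. Weak B\'ezout inequality for D-modules. \emph{J. Complexity} 21, 2005. arXiv:cs/0311053.

\bibitem[HR26]{HR26} M.~Hopkins and A.~Ray. A simple sub-polynomial degree coboundary expander. \emph{CCC}, 2026. arXiv:2605.22173.

\bibitem[LW54]{LW54} S.~Lang and A.~Weil. Number of points of varieties in finite fields. \emph{Amer. J. Math.} 76, 1954.

\bibitem[Mos14]{Mos14} D.~Moshkovitz. An approach to the sliding scale conjecture via parallel repetition for low degree testing. ECCC TR14-030, 2014.

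\bibitem[MR08]{MR08} D.~Moshkovitz and R.~Raz. Sub-constant error low degree test of almost-linear size. \emph{SIAM J. Comput.} 38, 2008.

\bibitem[Nad91]{Nad91} A.~Nadel. The boundedness of degree of Fano varieties with Picard number one. \emph{J. Amer. Math. Soc.} 4, 1991.

\bibitem[PP15]{PP15} J.~V.~Pereira and L.~Pirio. \emph{An Invitation to Web Geometry}. Springer, 2015. arXiv:1107.0595.

\bibitem[RS97]{RS97} R.~Raz and S.~Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. \emph{STOC}, 1997.

\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:integrals}]
Replacing $E_j$ by its algebraic closure in $E$ does not change $\Der(E/E_j)$. We can then choose a smooth irreducible variety $X$ with function field $E$, and smooth surjections $\pi_j:X\to X_j$ with irreducible fibers, where $X_j$ has function field $E_j$. After shrinking $X$, we may assume that $\g$ defines a subbundle of the tangent bundle, spanned by brackets of vector fields tangent to these fibers. Let $h=\dim_E\g$. By the Frobenius theorem, $\g$ defines an analytic foliation with leaves of dimension $h$.

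Fix $x\in X$. Starting from $S=\{x\}$, repeatedly replace $S$ by $\pi_j^{-1}\big(\overline{\pi_j(S)}\big)$ for some $j$. Each set obtained is closed and irreducible. So the process ends at an irreducible set $S(x)$, the smallest closed set that contains $x$ and is a union of fibers of every $\pi_j$.

Vector fields tangent to the fibers are tangent to $S(x)$, and so are their brackets. Hence $\dim S(x)\ge h$. Conversely, by Chevalley's theorem, a dense open subset of $S(x)$ can be reached from $x$ by chains of fibers. The fibers are connected, so this subset lies in the leaf through $x$, which is a countable union of $h$-dimensional submanifolds. Thus $\dim S(x)=h$ for all $x$. If $y\in S(x)$ then $S(y)\subseteq S(x)$, and therefore $S(y)=S(x)$.

Let $k_0\subseteq\C$ be a countable algebraically closed field over which everything is defined, and take $x$ generic over $k_0$. Every automorphism of $\C$ fixing $k_0(x)$ preserves $S(x)$. So the field of definition of $S(x)$ over $k_0$ is $k_0(z(x))$, for a tuple $z$ of rational functions on $X$.

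Let $y\in S(x)$ be generic over $k_0(x)$. Then $y$ is also generic in $X$ over $k_0$, so some automorphism of $\C$ over $k_0$ sends $x$ to $y$. It maps $S(x)$ to $S(y)=S(x)$, which gives $z(y)=z(x)$. Thus $z$ is constant on $S(x)$. Since $x$ is generic, $\g$ kills $z$. Moreover $k_0(y)$ has transcendence degree $h$ over $k_0(z(y))$. It follows that $\trdeg(E/k)\le h$. Since $\g\subseteq\Der(E/k)$, the two spaces are equal.
\end{proof}

\end{document}
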